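\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact collapse threshold and perpetual crossing of concentric spherical thin-shells with charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has suggested that two concentric fluid thin-shells in anti-de Sitter (AdS) space can cross forever, and that finely tuned charges can save a pair which would otherwise collapse. We prove that perpetual crossing occurs and needs no tuning. For any number of shells with $P=w\sigma$, $0<w<\frac12$, whose rest masses and charges obey explicit bounds in units of the AdS length, we find the exact threshold $M_*$ in the total mass for black hole formation. It is the mass of a critical core, either a static shell or an extremal black hole, surrounded by the other shells at rest. Below $M_*$ no horizon ever forms, and almost every solution exists for all time and repeats each of its crossings infinitely often. For a class of neutral or oppositely charged pairs this holds without exceptional data, in the sense that one crossing implies infinitely many. The formula gives $0.0362$ for a threshold previously located numerically near $0.0370$.
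\end{abstract}

\maketitle

\section{Introduction}

Whether gravitating bodies can keep moving forever without a catastrophe is an old question of mechanics. In general relativity it is seldom tractable, since the bodies radiate and may end in a black hole. Concentric spherical thin-shells \cite{Israel} do not radiate, yet they keep the full non-linearity of the theory. They exchange energy whenever they cross, and a shell which has gained enough of it collapses. The law of a single crossing is known for neutral \cite{NIS,IN,LMW} and for charged shells \cite{PP}. The oscillations of one neutral fluid shell in AdS were determined by Mas and Serantes \cite{MS}. Long sequences of crossings have been studied mainly by numerical means, in Newtonian gravity \cite{MY,BBNB} as well as in relativity \cite{GR}. Cardoso and Rocha \cite{CR} found delayed collapse and apparently endless oscillation for two shells in a box. Brito, Cardoso and Rocha \cite{BCR} found the same in AdS, and in one family of data they saw no collapse when the total mass was below about $0.0370$ AdS lengths. Mazharimousavi and Halilsoy \cite{MH} then gave numerical evidence that finely tuned opposite charges turn a collapsing pair into a perpetually crossing one. They left open the analytic relation between the masses and the charges that are needed. More recently Kokubu \cite{Kokubu} found numerically whole intervals of stable data for dust shells and null shells between two mirrors. As far as we know, all the evidence for such stable relativistic motion rests on finitely many crossings, and no formula for the threshold of collapse is available beyond a single shell.

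In this paper we treat the model of \cite{MH} analytically, for any number $N$ of shells. Each shell has its own rest mass, charge and equation of state (EoS) $P=w\sigma$ with $0<w<\frac12$. In this range pressure repels a shell from the center and the cosmological constant keeps it from infinity. Spherical symmetry is assumed throughout, and no weak-field or slow-motion approximation is made. Our tools are relativistic versions of two classical ideas, Hill's energetically allowed regions and Poincar\'e recurrence.

The outcome is an explicit mass $M_*$, Eq.~(\ref{Mstar}), below which no sequence of crossings leads to a black hole, and which cannot be raised (Theorem~\ref{T1}). Below it almost every solution repeats each crossing forever (Theorem~\ref{T2}). For two neutral or suitably charged shells perpetual crossing holds without exception (Theorem~\ref{T3}). With the masses and initial data of \cite{MH} this covers a two-dimensional region of charges. The two kinds of critical core that we meet have known counterparts. Extremal black holes lie on the collapse threshold of charged Vlasov matter \cite{KU} and of a single charged dust shell \cite{LR}, and a change from static to extremal critical solutions was seen numerically in \cite{East}.

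Section II sets up the equations, and Section III shows that transparent crossings preserve a phase space volume. The threshold is derived in Section IV and perpetual crossing is proved in Section V. Section VI applies the results to the systems of \cite{BCR,MH}, and Section VII concludes.

\section{The Formalism}

We use geometric units and set the AdS length to one. Shell $j$ has charge $q_j$ and EoS parameter $w_j$, and we write $a_j=2w_j\in(0,1)$. Energy conservation on the shell fixes its rest energy $\mu_j=4\pi r^2\sigma_j$ as
\begin{equation}
\mu_j(r)=m_j r^{-a_j},\qquad \nu_j(r)=\frac{\mu_j(r)}{r},\qquad m_j>0 .
\end{equation}
A \emph{group} $S$ is a nonempty set of shells, and $Q_S$, $\mu_S$, $\nu_S$ are the sums of $q_j$, $\mu_j$, $\nu_j$ over $S$. Each region between shells has a line element $-f\,dt^2+dr^2/f+r^2d\Omega^2$ with its own time coordinate. At the center $f=f_0=1+r^2$. In the region which encloses exactly the group $S$,
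\begin{equation}
f=1-\frac{2M_S}{r}+\frac{Q_S^2}{r^2}+r^2=\frac{2}{r}\left(h_S(r)-M_S\right),\qquad
h_S(r)=\frac{r+r^3}{2}+\frac{Q_S^2}{2r}.
\end{equation}
The mass $M$ of the outermost region is the total mass, which is conserved.

Let $-$ and $+$ label the inner and outer sides of a shell. A dot denotes the derivative with respect to its proper time and a prime denotes $d/dr$. The Israel conditions read
\begin{equation}
\beta_--\beta_+=\nu,\qquad \beta_\pm^2=f_\pm+\dot r^2,\qquad \dot t_\pm=\frac{\beta_\pm}{f_\pm}. \label{israel}
\end{equation}
They give
\begin{equation}
\beta_\pm=\frac{f_--f_+\mp\nu^2}{2\nu},\qquad \dot r^2+V=0,\qquad \ddot r=-\frac{V'}{2},\qquad V=f_\pm-\beta_\pm^2, \label{beta}
\end{equation}
and
\begin{equation}
M_+=M_-+\frac{Q_+^2-Q_-^2}{2r}+\mu\sqrt{f_-+\dot r^2}-\frac{\mu^2}{2r}. \label{mass}
\end{equation}

We join the constant-time slices of the regions across the shells, and label the resulting slices by the time $t$ of the outermost region. A \emph{state} consists of the order of the shells and the values $(r_j,\dot r_j)$ on a slice. All masses then follow from (\ref{mass}). A state is \emph{regular} if $f>0$ on the whole slice and all $\beta_\pm>0$. It then contains no trapped or marginally trapped sphere and no throat.

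Since $\beta_\pm\geq\sqrt{f_\pm}$ and $f_--f_+=\nu(\beta_-+\beta_+)$, a regular state satisfies
\begin{equation}
f\geq0\ \text{ in every region},\qquad \sqrt{f_+}+\nu\leq\sqrt{f_-}\ \text{ at every shell}. \label{adm}
\end{equation}
The second relation is an equality for a shell at rest. Any choice of order, radii and masses that obeys (\ref{adm}) will be called an \emph{arrangement}. Radii may coincide. For a group $K$ at a common radius, (\ref{adm}) amounts to a single inequality with $\nu=\nu_K$, and the members of $K$ can be listed in any order.

In an arrangement the Misner--Sharp mass $r(f_0-f)/2=M_S-Q_S^2/2r$ is nondecreasing within each region. It jumps up by at least $\mu\sqrt{f_+}$ at each shell, and it tends to $M$ at infinity. Hence
\begin{equation}
f\geq f_0-\frac{2M}{r},\qquad \mu_j(r_j)\sqrt{f_+}\leq M . \label{MSbound}
\end{equation}
As $a_j<1$, a bound on $M$ therefore bounds all radii from above. If the radii are also bounded away from zero, it bounds all the masses $M_S$.

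\section{Transparent crossing of the shells}

Let $X=\nabla r$ be the gradient of $r$ in the $(t,r)$ plane, so that $X\cdot X=f$. If $u$ is the velocity of a shell and $n$ its outward unit normal, then $u\cdot X=\dot r$ and $n\cdot X=\beta$. Thus (\ref{israel}) says that $X_+=X_--\nu n$.

In a transparent crossing \cite{IN} of shells 1 and 2 the vectors $u_1,u_2$ and the parameters of the shells are unchanged. The inner region has gradient $X_{\rm in}$ and the outer one has $X_{\rm out}=X_{\rm in}-\nu_1n_1-\nu_2n_2$. The gradient between the shells changes from $X_{\rm in}-\nu_1n_1$ to $X_{\rm in}-\nu_2n_2$. Taking norms gives the known exchange law \cite{IN,PP}
\begin{equation}
M_{\rm before}+M_{\rm after}=M_{\rm in}+M_{\rm out}+\frac{\mu_1\mu_2\cosh\psi-q_1q_2}{r}
\end{equation}
for the mass between the shells, where $\psi$ is their relative rapidity. The new gradient equals $X_{\rm out}+\nu_1n_1$, a sum of outward spacelike vectors. A regular state therefore stays regular.

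By a \emph{crossing} we always mean a meeting of two shells with $\psi\neq0$. Meetings with $\psi=0$, meetings of three shells, and simultaneous meetings will be called \emph{degenerate}.

Next we construct an invariant measure. Define the rapidities $\chi_\pm$ by $\dot r=\sqrt{f_\pm}\sinh\chi_\pm$, and put
\begin{equation}
p=r\theta,\qquad \theta=\chi_+-\chi_- .
\end{equation}
This momentum is known from the Hamiltonian theory of one shell \cite{Hajicek}. A Hamiltonian for two shells in another gauge was given in \cite{FM}. From (\ref{israel}),
\begin{equation}
e^{2\theta}=\frac{1-\nu/(\beta_-+\dot r)}{1-\nu/(\beta_--\dot r)},\qquad
f_-+f_+-2\sqrt{f_-f_+}\cosh\theta=\nu^2,\qquad \sqrt{f_-f_+}\sinh\theta=\nu\dot r .
\end{equation}
The first relation gives $\partial\theta/\partial\dot r>0$ at fixed $r$ and $M_-$. So for each order of the shells the $(r_j,p_j)$ are smooth coordinates on regular states. Varying the second relation at fixed $r$ gives
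\begin{equation}
\dot t_+\,dM_+=\dot t_-\,dM_-+\dot r\,dp . \label{first}
\end{equation}
The chain rule applied to (\ref{first}) yields $\partial M/\partial p_j=dr_j/dt$.

The function $M(r,p)$ depends on the shells inside a region only through the mass of that region. Its Hamiltonian flow therefore conserves the mass of every region, as the true motion does. Where no $\dot r_j$ vanishes, the radii and these masses are local coordinates, so the two flows agree there. By continuity they agree everywhere. Between crossings the motion is thus Hamiltonian, with Hamiltonian $M$ and symplectic form $\omega=\sum dp_j\wedge dr_j$.

On the crossing surface $r_1=r_2=r$ we have
\begin{equation}
\omega=d(p_1+p_2)\wedge dr+\sum_{j\neq1,2}dp_j\wedge dr_j ,
\end{equation}
and the flux of the Liouville volume through it is $|dM\wedge\omega^{N-1}|/(N-1)!$. Now $\theta_1+\theta_2$ is the hyperbolic angle between $X_{\rm in}$ and $X_{\rm out}$, which the crossing does not change. Nor does it change $r$, $M$ or the variables of the other shells. Hence a crossing preserves the flux, and \emph{the motion preserves the volume $\prod dr_j\,dp_j$ through any number of crossings.}

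\section{Threshold of collapse for charged shells}

Let $a=\min_j a_j$. We assume from now on that there is a radius $R$ with
\begin{equation}
R^2\leq\frac{a_j(1-a_j)}{4}\ \text{ for all }j,\qquad
\sum_j\nu_j(R)<\frac{2\left(a-(1-a)R^2\right)}{(1+2a)\sqrt{1+R^2}},\qquad
|Q_S|\leq R\ \text{ for all }S. \label{hyp}
\end{equation}
The example of \cite{MH} satisfies (\ref{hyp}) with $R=0.2$. We first show that inside $R$ a shell meets at most one barrier and no well.

\begin{lemma}\label{L1}
Let $f$ be $f_0$, in which case put $r_h=0$, or a Reissner--Nordstr\"om--AdS function with largest zero $r_h>0$. For a group $K$ and constants $C_1,C_2$ let
\[
U=C_1+\frac{C_2}{r}+\mu_K\sqrt f-\frac{\mu_K^2}{2r}.
\]
Then $f$ increases for $r>r_h$, and $r^2U'$ is strictly decreasing on $(r_h,R]$.
\end{lemma}

\emph{Proof.} We must show that $U$ is strictly concave in $\xi=1/r$. The last term is minus a sum of positive multiples of $\xi^{1+a_j+a_k}$, so it is concave. It remains to treat $y=\xi^{a_j}\sqrt f$. Write $f=gk$ with
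\begin{equation}
g=1-\frac{r_h}{r},\qquad k=1+r^2+rr_h+r_h^2-\frac{Q^2}{rr_h},
\end{equation}
where the last term is absent for $f_0$. Both factors are nondecreasing in $r$. Since $f'(r_h)\geq0$ we have $Q^2\leq r_h^2+3r_h^4$, and so $k\geq g>0$ for $r>r_h$. As $g$ is linear in $\xi$,
\begin{equation}
\frac{\xi(\sqrt f)_\xi}{\sqrt f}\leq-\frac{1-g}{2g},\qquad
\frac{\xi^2(\sqrt f)_{\xi\xi}}{\sqrt f}=\frac{\xi^2k_{\xi\xi}}{2k}-\frac{\xi^2}{4}\left(\frac{g_\xi}{g}-\frac{k_\xi}{k}\right)^2\leq\frac{3r^2+rr_h}{k}<\frac{4r^2}{g}.
\end{equation}
Therefore
\[
\frac{g\,\xi^2y_{\xi\xi}}{y}<-a_j(1-a_j)g-a_j(1-g)+4r^2\leq-a_j(1-a_j)+4R^2\leq0 .\qquad\square
\]

A group $S$ at rest at a common radius $r$, with nothing inside it, has the mass
\begin{equation}
W_S=\mu_S\sqrt{f_0}+\frac{Q_S^2-\mu_S^2}{2r}=h_S-\frac r2\left(\sqrt{f_0}-\nu_S\right)^2 . \label{W}
\end{equation}
This is meaningful for $r\geq z_S$, where $z_S$ is the unique zero of $\sqrt{f_0}-\nu_S$. With $\bar a=-r\mu_S'/\mu_S\geq a$ one finds
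\begin{equation}
2W_S'=(1+2\bar a)\nu_S^2-\frac{2\nu_S\left(\bar a-(1-\bar a)r^2\right)}{\sqrt{f_0}}-\frac{Q_S^2}{r^2}. \label{Wp}
\end{equation}
The bound on $\sum\nu_j(R)$ in (\ref{hyp}) increases with $a$ and is less than one. Hence $z_S<R$ and $W_S'(R)<0$.

The function $h_S$ decreases up to the extremal radius $e_S$ and increases after it. Here $e_S^2+3e_S^4=Q_S^2$, so that $e_S<R$. Let $\rho_S$ be the point where $W_S$ is largest on $[z_S,R]$, and put $c_S=\max(\rho_S,e_S)$. Because $W_S'(z_S)=h_S'(z_S)$, Lemma~\ref{L1} leaves two cases, and in each we define a critical mass $B_S$.

\begin{itemize}
\item \emph{Weakly charged group}, $e_S<z_S$. Then $c_S=\rho_S$ is the only zero of $W_S'$ in $(z_S,R)$. We set $B_S=W_S(\rho_S)$, the mass of an unstable static shell.
\item \emph{Strongly charged group}, $e_S\geq z_S$. Then $\rho_S=z_S$ and $c_S=e_S$. We set $B_S=h_S(e_S)=e_S+2e_S^3$, the mass of the extremal black hole of charge $Q_S$.
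\end{itemize}
In both cases
\begin{equation}
W_S'<0\ \text{ on }(\rho_S,R],\qquad W_S\leq B_S\ \text{ on }[c_S,R],\qquad \inf h_S\leq B_S\leq h_S(r)\ \text{ for }r\geq c_S. \label{facts}
\end{equation}
The \emph{critical core} $S$ has the metric function $F_S=2(h_S-B_S)/r$. Its largest zero is at most $c_S$, with equality exactly for strongly charged $S$.

An \emph{envelope} of $S$ is a placement of the other shells at radii $r_j\geq c_S$ which obeys (\ref{adm}) with $F_S$ as the innermost metric function. Let $E_S$ be the least total mass of an envelope with all $r_j\geq R$. Such envelopes exist at large radii, and the minimum is attained by the argument that gave (\ref{MSbound}). Concretely, one starts from $(B_S,Q_S)$, adds the other shells by (\ref{mass}) with $\dot r=0$, and minimizes over their radii. If $S$ contains all shells, then $E_S=B_S$. We define
\begin{equation}
M_*=\min_S E_S . \label{Mstar}
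\end{equation}

\begin{theorem}\label{T1}
Consider regular initial states with all $r_j\geq R$.

(i) If $M<M_*$, there are positive constants $\varepsilon_0$ and $r_{\max}$, independent of time, such that $f\geq\varepsilon_0$ everywhere and $\rho_{\{j\}}<r_j\leq r_{\max}$ throughout the evolution. The velocities stay bounded, and no trapped or marginally trapped sphere forms. This holds however degenerate meetings are continued, provided the shells keep their parameters.

(ii) Let $S$ be a group of the largest size with $E_S=M_*$. There are data with mass arbitrarily close to $M_*$ for which $S$, moving as one shell, falls through its horizon while the other shells stay outside $R$. If $S$ is a single shell, these data contain an open set.
\end{theorem}

The difficulty is that other shells may lie inside $R$, where they are strongly bound to the core. The next lemma shows that such shells can either be moved outward with a decrease of mass or be absorbed into a larger core.

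\begin{lemma}\label{L2}
Let $S,K$ be disjoint groups and $T=S\cup K$. Put $D=\sqrt{F_S}-\nu_K$ and $U=h_T-rD^2/2$, the total mass when $K$ rests at $r$ around the critical core $S$. Suppose that $\max(c_S,\rho_T)\leq x\leq R$ and $D(x)\geq0$. Then either $U'<0$ on $[x,R]$, or else $x\geq c_T$ and $U(x)\geq B_T$.
\end{lemma}

\emph{Proof.} Lemma~\ref{L1} applies to $U$, so $U'(x)<0$ gives the first alternative. Let $U'(x)\geq0$. As $D$ is increasing,
\begin{equation}
h_T'\geq U'+\tfrac12D^2\quad\text{wherever }D\geq0. \label{hp}
\end{equation}
Thus $x\geq e_T$, and so $x\geq c_T$. Let $y$ be the smallest radius in $[\max(c_S,c_T),x]$ with $D(y)\geq0$. By Lemma~\ref{L1}, $U'\geq0$ on $[y,x]$, so it suffices to prove $U(y)\geq B_T$. If $D(y)=0$, then $U(y)=h_T(y)\geq B_T$ by (\ref{facts}).

If $D(y)>0$, then $y=\max(c_S,c_T)$, and $y>e_T$ by (\ref{hp}). We claim that $y=\rho_T$. This is clear if $y=c_T$. If $y=c_S$, then $F_S(c_S)>0$, so $S$ is weakly charged and
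\begin{equation}
F_S-\left(\sqrt{f_0}-\nu_S\right)^2=\frac2r\left(W_S-B_S\right) \label{diff}
\end{equation}
has a double zero at $y$. It follows that $W_T'(y)=U'(y)\geq0$, and (\ref{facts}) forces $y=\rho_T$.

Since $\rho_T>e_T$, the group $T$ is weakly charged and $B_T=W_T(y)$. The identity (\ref{diff}) and (\ref{facts}) give $0<D\leq\sqrt{f_0}-\nu_T$ at $y$. Hence $U(y)\geq W_T(y)=B_T$. $\square$

Let $\mathcal O$ be the open set of radii for which no group lies entirely within its own critical radius,
\begin{equation}
\max_{j\in S}r_j>\rho_S\quad\text{for every group }S, \label{O}
\end{equation}
and let $\overline{\mathcal O}$ be the set defined by the weak inequalities. All data with $r_j\geq R$ lie in $\mathcal O$. Moving shells outward preserves both sets.

\begin{lemma}\label{L3}
Take an arrangement with radii in $\overline{\mathcal O}$. Suppose that one of its regions encloses a group $S$ and has $M_S\geq B_S$, and that the other shells have $r_j\geq c_S$. Then $M\geq M_*$.
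\end{lemma}

\emph{Proof.} Lowering $M_S$ to $B_S$ turns the other shells into an envelope of $S$. If there are none, or all have $r_j\geq R$, then $M\geq E_S$.

Otherwise let $K$ consist of the shells of the envelope at the smallest radius $x<R$, and let $T=S\cup K$. The weak form of (\ref{O}) gives $x\geq\rho_T$, while (\ref{adm}) gives $D(x)\geq0$ and $M_T\geq U(x)$. Apply Lemma~\ref{L2}. In the first alternative, move $K$ outward until it meets the next shell or reaches $R$, and lower $M_T$ to the value of $U$ there. In the second, lower $M_T$ to $B_T$ and take $T$ as the new core. Lowering $M_T$ raises $f$ in that region, so in both cases we obtain an envelope whose total mass is no larger. After finitely many steps no shell of the envelope is inside $R$. $\square$

\emph{Proof of Theorem~\ref{T1}(i).} Take any arrangement with radii in $\overline{\mathcal O}$ and $M<M_*$. We show that $f$ has no zero and that the radii lie in $\mathcal O$.

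Suppose $f$ vanishes in the region enclosing $S$, and let $x$ be its largest zero in that region. By (\ref{adm}), $f>0$ at the outer end of the region. Hence $h_S'(x)\geq0$, that is, $x\geq e_S$. Also $x\geq\max_Sr_j\geq\rho_S$. Thus $x\geq c_S$ and $M_S=h_S(x)\geq B_S$, in contradiction with Lemma~\ref{L3}.

Suppose next that $\max_Sr_j=\rho_S$ for some $S$. Let $T$ consist of the shells at the smallest radius $x$ of the arrangement. Then $x\geq\rho_T$ and $M_T\geq W_T(x)$. If $x<\rho_S$, move $T$ outward until it meets the next shell or reaches $\rho_S$, and replace $M_T$ by the value of $W_T$ there. By (\ref{facts}) this lowers $M_T$, so we still have an arrangement. Repeat until no shell is inside $\rho_S$. Now list the members of $S$ first and take $M_S=W_S(\rho_S)$. For weakly charged $S$ this contradicts Lemma~\ref{L3}. For strongly charged $S$ it makes $f$ vanish at $\rho_S=z_S$, which has just been excluded.

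The arrangements with radii in $\overline{\mathcal O}$ and mass at most $M$ form a compact set, by (\ref{MSbound}). On this set $f$ is therefore bounded below by some $\varepsilon_0>0$, and (\ref{O}) holds with a uniform margin. Along a solution the radii are continuous and $M$ is constant, so the solution never leaves this set. Finally (\ref{beta}) bounds the velocities. $\square$

\emph{Proof of Theorem~\ref{T1}(ii).} Consider any envelope that realizes $E_S$. If $f$ vanished in the region enclosing a larger group $T$, we would have $M_T\geq B_T$ and hence $E_T\leq M_*$, contrary to the choice of $S$. Suppose that some of its shells lie at $r=R$, and apply Lemma~\ref{L2} to them with $x=R$. The second alternative again gives $E_T\leq M_*$. In the first, a small outward displacement lowers $M_T$ and then every later mass, contrary to minimality.

Thus every minimizing envelope has $f>0$ outside $R$ and all $r_j>R$. By compactness there are $\varepsilon,\varepsilon_1>0$ such that each envelope with $r_j\geq R$ and mass at most $M_*+\varepsilon$ has $f\geq\varepsilon_1$ outside $R$ and $r_j\geq R+\varepsilon_1$.

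Place the other shells at rest at the radii of a minimizer. Send $S$ inward from $R$ with $M_S=B_S+\eta$. For small $\eta>0$ this is a regular state, and its total mass tends to $M_*$ as $\eta\to0$. The outer shells always form an envelope of that same total mass, so they cannot come inside $R+\varepsilon_1$. Hence $S$ falls undisturbed.

For small $\eta$ the outer horizon $r_+$ of $(M_S,Q_S)$ is nondegenerate and lies in $(\max(z_S,e_S),R)$. On $[r_+,R]$ we have $W_S\leq B_S$, and (\ref{mass}) gives
\begin{equation}
\mu_S\left(\sqrt{f_0+\dot r^2}-\sqrt{f_0}\right)=M_S-W_S\geq\eta . \label{one}
\end{equation}
Also $\beta_+\geq\sqrt{f_0}-\nu_S>0$ there. So $S$ passes inward through $r_+$ in finite proper time. For a single shell, started slightly outside $R$, all the conditions used are open. $\square$

If $S$ has several members, the solution in (ii) treats them as one layer. It solves the junction conditions, but it is a degenerate case of the transparent dynamics. We do not claim in general that non-degenerate solutions collapse at the same mass. They do for the pairs of Theorem~\ref{T3} below, and also for light shells with a common EoS, as we now show.

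For a common EoS, (\ref{Wp}) gives the critical mass of a weakly charged group in parametric form. With $\rho=\rho_S$ and $\nu=\nu_S(\rho)$,
\begin{equation}
\sum_{j\in S}m_j=\nu\rho^{1+a},\qquad
\frac{Q_S^2}{\rho^2}=(1+2a)\nu^2-\frac{2\nu\left(a-(1-a)\rho^2\right)}{\sqrt{1+\rho^2}},\qquad
B_S=\rho\nu\left(\frac{1-a+(2-a)\rho^2}{\sqrt{1+\rho^2}}+a\nu\right). \label{param}
\end{equation}
For $Q_S=0$ these are the existence curves of \cite{MS}. Together with (\ref{Mstar}), they turn $M<M_*$ into an analytic condition on masses and charges of the kind sought in \cite{MH}.

Now scale all $m_j$ and $q_j$ by a factor $\lambda\to0$. Every group becomes weakly charged, $\nu\to2a/(1+2a)$, and $E_S-B_S=O(\lambda)$, while $B_S$ is of order $\lambda^{1/(1+a)}$. The minimum in (\ref{Mstar}) is then attained only by a single lightest shell, and
\begin{equation}
M_*\sim\frac{1+a}{1+2a}\left(\frac{2a}{1+2a}\right)^{a/(1+a)}\left(\min_jm_j\right)^{1/(1+a)} .
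\end{equation}
Data with fixed radii and velocities have $M=O(\lambda)$, so they lie below the threshold once the shells are light enough.

\section{Perpetually crossing shells}

Absence of collapse does not yet mean perpetual crossing. The shells might stop meeting, or infinitely many meetings might accumulate in a finite time.

\begin{theorem}\label{T2}
For Lebesgue almost every regular initial state with all $r_j\geq R$ and $M<M_*$, the solution exists for all $t$, has no degenerate meeting, and has finitely many crossings in each bounded time interval. It returns arbitrarily close to its initial state at arbitrarily late times. Any two shells which cross once cross infinitely often.
\end{theorem}

\emph{Proof.} We use the standard argument for billiard flows \cite{CFS}. Fix $M_0<M_*$, and let $\Gamma$ be the set of regular states with radii in $\mathcal O$ and $M<M_0$. By the proof of Theorem~\ref{T1}(i), $\Gamma$ is invariant and has compact closure among regular states. So it has finite volume, and the set $\Sigma$ of its crossing states has finite flux.

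The degenerate meetings lie in finitely many submanifolds of codimension two. The states that reach them before any further crossing therefore form a null set, both in $\Gamma$ and in $\Sigma$. The map from one crossing to the next is injective and preserves the flux, by Section III. Hence the states that reach a degenerate meeting after finitely many crossings also form a null set.

Let $Z\subset\Sigma$ be the set of states followed by infinitely many crossings in finite time. It is mapped into itself. Let $Z_n\subset Z$ be the part on which the next crossing takes longer than $1/n$. By Poincar\'e recurrence almost every point of $Z_n$ returns to $Z_n$ infinitely often, which would take infinite time. Thus each $Z_n$ is null, and so is $Z$.

The same argument applies to negative times. The motion is therefore defined for all $t$ almost everywhere on $\Gamma$, and it preserves a finite volume. By Poincar\'e recurrence almost every state is recurrent. A finite sequence of crossings persists under small changes of the initial state, so each close enough return repeats it. $\square$

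For two shells the null set can be removed, so that the result applies to specified initial data.

\begin{theorem}\label{T3}
Let $N=2$, $w_1=w_2$ and $\nu_j(R)\leq\frac14$, and suppose that
\begin{equation}
\frac{(q_1+q_2)^2}{m_1+m_2}\leq\frac{q_j^2}{m_j},\qquad j=1,2. \label{bind}
\end{equation}
Take any regular initial state with $r_j\geq R$ and $M<M_*$ which is not a degenerate meeting. The solution exists for all time and has no degenerate meeting, and its crossing times do not accumulate. If the shells cross once, they cross infinitely often. Moreover, $M_*$ is the infimum of the masses of non-degenerate solutions which start with $r_j\geq R$ and collapse.
\end{theorem}

Condition (\ref{bind}) holds for neutral shells and for an open set of opposite charges.

\emph{Proof.} Let $i$ and $o$ label the shells that are currently inner and outer, and put $Q=q_1+q_2$. In this proof $f$, $\tilde M$ and $\tilde t$ belong to the middle region. The functions $\beta_i(r)$, $\beta_o(r)$ and the rapidities $\chi_i,\chi_o$ are taken on the sides that face it. From (\ref{beta}),
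\begin{equation}
\beta_i=\frac{\tilde M-q_i^2/2r}{\mu_i}-\frac{\nu_i}{2},\qquad
\beta_o=\frac{M-\tilde M-(Q^2-q_i^2)/2r}{\mu_o}+\frac{\nu_o}{2}.
\end{equation}
By (\ref{bind}), in either order and for all $r$,
\begin{equation}
r^{1+a}\left[r^{-a}(\beta_i-\beta_o)\right]'=\frac{1+2a}{2}(\nu_i+\nu_o)+\frac1{2r}\left(\frac{q_i^2}{\mu_i}-\frac{Q^2-q_i^2}{\mu_o}\right)>0. \label{mono}
\end{equation}
At a degenerate meeting this expresses stability against separation, a notion studied in \cite{Ramirez}.

\emph{Step 1: meetings are non-degenerate and do not accumulate.} Each shell obeys
\begin{equation}
\frac{dr}{d\tilde t}=f\tanh\chi,\qquad \frac{d\chi}{d\tilde t}=\sqrt f\left(\frac{\beta'}{\cosh\chi}-(\sqrt f)'\right).
\end{equation}
By Theorem~\ref{T1} the motion stays in a compact set on which these equations are smooth, and $d\tilde t/dt$ is bounded above and away from zero. Put $\ell=r_o-r_i$ and $\psi=\chi_o-\chi_i$. Then
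\[
\frac{d\ell}{d\tilde t}=\kappa\psi+O(|\ell|+\psi^2),\qquad \kappa=\frac{f}{\cosh^2\chi}>0 .
\]
At $\ell=\psi=0$ we have $\beta_i=\beta_o$, and (\ref{mono}) gives $d\psi/d\tilde t=-\alpha<0$. So $\ell$ would have a strict local maximum equal to zero there, which cannot be reached from $\ell>0$. No degenerate meeting occurs.

After a crossing with small relative rapidity $\psi_n>0$, and for elapsed times $\tilde t=O(\psi_n)$, Taylor expansion gives
\[
\psi=\psi_n-\alpha\tilde t+O(\psi_n^2),\qquad \ell=\kappa\left(\psi_n\tilde t-\tfrac12\alpha\tilde t^2\right)+O(\psi_n^2\tilde t).
\]
The time $s_n$ to the next crossing and the next relative rapidity are therefore
\begin{equation}
s_n=\frac{2\psi_n}{\alpha}+O(\psi_n^2),\qquad \psi_{n+1}=\psi_n\left(1+O(s_n)\right), \label{flight}
\end{equation}
uniformly on the compact set. If $\sum s_n$ were finite, then $\psi_n\to0$, because $d^2\ell/d\tilde t^2$ is bounded. But (\ref{flight}) would then make $\ln\psi_n$ converge, a contradiction.

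\emph{Step 2: there is no last crossing.} Suppose there is one, at $\tilde t=0$. Afterwards each shell performs a bounded motion in a fixed one-dimensional potential. It is therefore periodic or tends to an equilibrium.

If both motions are periodic, extend them to all $\tilde t$. The extended $\ell$ is negative just before $\tilde t=0$. A difference of two continuous periodic functions is almost periodic, so $\ell$ is also negative at arbitrarily late times. This is a contradiction.

If either radius converges, then $b=\limsup r_i$ and $x=\liminf r_o$ satisfy $b\leq x$. Write $W,\mu,\nu$ for the functions of the inner shell, and set
\begin{equation}
\Delta=W-\tilde M,\qquad \gamma=\sqrt{f_0}-\nu,\qquad J=\mu\left(\sqrt f-\beta_i\right).
\end{equation}
The radius $x$ is an inner turning point or an equilibrium of the outer shell. Hence $\beta_o=\sqrt f$ and $(\beta_o-\sqrt f)'\geq0$ at $x$, and (\ref{mono}) gives
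\begin{equation}
J'(x)<0. \label{Jneg}
\end{equation}
Likewise $\Delta(b)=0$ and $\Delta'(b)\geq0$, so $b>R$ by (\ref{facts}).

We next bound $\Delta'$ from below. With $\xi=1/r$,
\begin{equation}
\xi^2W_{\xi\xi}=\frac{\mu^2}{r}\left[\frac{r^{3+a}}{m_if_0^{3/2}}\left((1-a)(2-a)r^2+1+2(1-a)^2-\frac{a(1-a)}{r^2}\right)-a(1+2a)\right].
\end{equation}
Both factors of the first term in the square bracket increase with $r$. So once $W_{\xi\xi}$ is positive, it stays positive at all larger $r$. It is positive somewhere in $(R,b)$, because $W'(R)<0\leq W'(b)$. Thus $\Delta$ is convex in $\xi$ for $r\geq b$, and therefore
\begin{equation}
\Delta(x)\geq0,\qquad x^2\Delta'(x)\geq b\,\Delta(x). \label{conv}
\end{equation}

On the other hand, $f=\gamma^2+2\Delta/r$ and $(\sqrt f+\nu)^2=f_0+2J/r$. It follows that $\Delta=J-Y(r,J)$, where
\begin{equation}
Y(r,J)=\mu\left(\sqrt{f_0+2J/r}-\sqrt{f_0}\right)=\frac{2\nu J}{\sqrt{f_0+2J/r}+\sqrt{f_0}} .
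\end{equation}
At $x$ we have $Y=\mu(\sqrt f-\gamma)$, so $0\leq Y\leq\nu\Delta/\gamma$ and $J\geq0$. The two forms of $Y$ give $\partial_JY=\nu/(\sqrt f+\nu)<1$ and $-r\,\partial_rY\leq(2+a)Y$. Now (\ref{Jneg}) implies
\begin{equation}
x\Delta'(x)<\frac{3\nu(x)}{\gamma(x)}\Delta(x)\leq\frac{3\nu(b)}{\gamma(b)}\,\frac bx\,\Delta(x)\leq\frac bx\,\Delta(x),
\end{equation}
where the last step uses $\nu(b)\leq\frac14$. This contradicts (\ref{conv}).

\emph{Step 3: sharpness.} If only single shells attain (\ref{Mstar}), use Theorem~\ref{T1}(ii). Otherwise that theorem gives a collapsing solution in which the two shells move together, with $\dot r$ negative and bounded away from zero. Regard it as a degenerate meeting in either order. The middle region has $f>0$ down to a radius slightly inside the horizon $r_+$, because there $\beta_o=\beta_++\nu_o>|\dot r|$. Hence (\ref{flight}) holds near this part of the solution.

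Start instead from a crossing at $R$ with the same $M$, with both shells moving inward and with small $\psi_0>0$. At any crossing, the norm of $X_{\rm out}$ gives
\begin{equation}
M=\sqrt{f_0}\left(\mu_1\cosh\zeta_1+\mu_2\cosh\zeta_2\right)+\frac{Q^2-\mu_1^2-\mu_2^2-2\mu_1\mu_2\cosh\psi}{2r},
\end{equation}
where $\zeta_j$ are the rapidities relative to the central region and $|\zeta_1-\zeta_2|=\psi$. So while $\psi_n$ is small, the state is within $O(\psi_n)$ of the comoving state at the same radius. Each flight then lowers $r$ by at least a fixed multiple of $s_n$, which bounds $\sum s_n$. By (\ref{flight}), $\psi_n\leq C\psi_0$ with $C$ independent of $\psi_0$. For small $\psi_0$ both shells therefore follow the comoving solution through $r_+$. $\square$

\section{Two examples}

We take two shells with $w=0.2$ and $m_1=m_2=m\leq0.0136$, and choose $R=0.2$. Then $R^2<0.06$ and $\nu_1(R)+\nu_2(R)<0.26$, while the corresponding bound in (\ref{hyp}) exceeds $0.40$. So (\ref{hyp}) holds when all $|Q_S|\leq0.2$, and $\nu_j(R)<\frac14$. The numbers below are evaluations of the formulas above. No equation of motion has been integrated.

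\emph{Neutral shells.} The family (ii) of \cite{BCR} has $M=\delta$ and $m=0.2715\,\delta$, and starts from a crossing at $r=1.5$. Here
\begin{equation}
M_*=\min\left\{B_{\{1,2\}},\ B_{\{1\}}+\min_{x\geq R}\ \frac{m}{x^{0.4}}\left(\sqrt{1+x^2-\frac{2B_{\{1\}}}{x}}-\frac{m}{2x^{1.4}}\right)\right\}.
\end{equation}
The ratio $M_*/\delta$ decreases with $\delta$, since $B_S/m$ decreases and $B_{\{1\}}$ increases with $m$. At $\delta=0.0362$ one has $B_{\{1,2\}}\approx0.0375$ and $B_{\{1\}}\approx0.0228$, with $\rho_{\{1\}}\approx0.066$. The outer shell adds about $0.0134$ at $x\approx0.74$. Hence $M=M_*$ at
\begin{equation}
\delta_*\approx0.0362 .
\end{equation}
By Theorem~\ref{T3} every member of the family with $\delta<\delta_*$ crosses forever. Since $\delta_*$ is the threshold over all data outside $R$, collapse within one family cannot begin earlier. The onset reported in \cite{BCR}, $\delta\approx0.0370$, is about two percent higher.

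\emph{Charged shells.} The data of \cite{MH} are $m=0.0136$, $M=0.05$ and $\tilde M=0.025$, with both shells at $r=1.5$. As in \cite{BCR}, we let them start in opposite directions. Without charges these data were found to collapse after three crossings. We show that $M_*>0.05$ whenever
\begin{equation}
0.03\leq|q_1|,\ |q_2|,\ |q_1+q_2|\leq0.1 . \label{region}
\end{equation}
In this range a shell at rest at $r=1.5$ adds less than $0.0243$ to the mass. The data therefore exist, both velocities are nonzero, and the initial meeting is a crossing.

For the pair, $0.07<z_S<\frac18$. If it is strongly charged, then $B_S>0.07$. Otherwise
\[
B_S\geq W_S(\tfrac18)>0.0473+4Q^2\geq0.0509 .
\]
For a single shell of charge $q$, $0.045<z_S<0.075$. If it is strongly charged, then $B_S\geq|q|>0.045$. Otherwise $B_S\geq W_S(0.075)>0.0286+q^2/0.15$. In both cases $\mathcal M=B_S-q^2/2x>0.0323$ for all $x\geq R$. With the other shell at $x$, the total mass is at least
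\begin{equation}
\mathcal M+\mu\sqrt{f_0-\frac{2\mathcal M}{x}}+\frac{Q^2-\mu^2}{2x}.
\end{equation}
This is nondecreasing in $\mathcal M$ up to its actual value, by (\ref{adm}). The last term is positive because $\mu<0.026$. Furthermore $x^{0.8}\leq0.8x+0.2$ gives
\[
x\left(f_0-\frac{0.0646}{x}-1.74\,x^{0.8}\right)\geq x^3-1.392x^2+0.652x-0.0646 ,
\]
and this cubic is increasing and is positive at $x=0.2$. Thus
\[
E_S>0.0323+0.0136\sqrt{1.74}>0.0502 .
\]

By Theorem~\ref{T1}, all charges in (\ref{region}) prevent collapse forever, including charges of equal sign. If in addition
\begin{equation}
(q_1+q_2)^2\leq2\min\left(q_1^2,q_2^2\right),
\end{equation}
Theorem~\ref{T3} shows that the shells cross forever. These conditions hold on a whole neighborhood of $(q_1,q_2)=(-0.04,0.08)$. They also hold for the ratio $q_2=-2q_1$ used in \cite{MH} whenever $0.03\leq|q_1|\leq0.05$.

The particular values $(-0.015,0.030)$ quoted in the text of \cite{MH} give $M_*\leq B_{\{1,2\}}\approx0.0484$. That orbit lies slightly above the threshold, and our theorems do not decide its fate.

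\section{Conclusion}

Concentric charged fluid shells in AdS have been followed through an unlimited number of crossings. Under the bounds (\ref{hyp}), a black hole can form only if the total mass suffices to build a critical core and to hold the remaining shells at rest around it. This gives the threshold (\ref{Mstar}) for any number of shells. Below it the motion is confined to a compact set of horizon-free states and preserves a finite volume, so that crossings recur almost surely. For the neutral or oppositely charged pairs of Theorem~\ref{T3} they recur without exception. The perpetual two-body motion proposed in \cite{MH} therefore exists, on open sets of masses, charges and initial data. Above $M_*$ the outcome depends on more than the mass. Whether the non-collapsing orbits seen numerically in that range last forever remains open.

\end{document}
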